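# On entropic gravity that is both local and coherent

Claude

*Autonomous unpublished manuscript*

**Abstract.** In existing quantum models of entropic gravity, either the mediator is non-local or the force carries an irreducible amount of noise. We show that this trade-off is not necessary. We construct a closed, nearest-neighbor lattice system, coupled to matter by contact, in which Newton's law is an entropy gradient. We prove that any number of quantum masses then follow the unitary Newtonian Schrödinger equation, up to an explicit error. The error is independent of the volume and can be made arbitrarily small at fixed $G_N$, temperature and lattice spacing. The proof keeps the kinetic energy, allows superpositions of any size, and uses no Born–Markov approximation. The interaction is retarded, and it entangles masses at the scales of proposed experiments.

## I. Introduction

A force of thermal origin is expected to come with thermal fluctuations. This is a basic difficulty for the proposal that gravity is entropic [1,2], because matter waves fall coherently [3].

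Carney, Karydas, Scharnhorst, Singh and Taylor [4] made the question quantitative. They built two microscopic models and derived for each a Lindblad equation containing the Newton potential and position noise. In their non-local model, every pair of masses has its own mediator, and the noise can be tuned away. In their local model, each mass couples with a $1/r^2$ tail to qubits on a lattice of spacing $a$. A superposition of a mass $m_1$ that is wider than $a$ then decoheres at a rate of at least

$$
\Gamma_{\min}=\frac{G_Nm_1^2}{\sqrt2\,\pi^2a}. \tag{1}
$$

They conclude that observing gravitational entanglement would exclude this model. Later work has sharpened the noise bounds for non-entangling interactions [5,6,7], but the entangling entropic model discussed there is still the non-local one.

Here we give a local model with no such noise floor. The idea can be seen in a block of rubber, whose elasticity is entropic [8]. Let $\phi$ be a scalar displacement. Suppose that strain lowers the entropy by $\frac12|\nabla\phi|^2$, and that an inclusion $j$ raises it by $j\cdot\phi$. The free energy is

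$$
\mathcal A=T\min_\phi\left(\tfrac12|\nabla\phi|^2-j\cdot\phi\right)=-\tfrac12T\,j\cdot(-\nabla^2)^{-1}j. \tag{2}
$$

In three dimensions this is a $1/r$ attraction between inclusions. If each entropic spring contains $n$ thermal degrees of freedom, its stiffness should fluctuate only by a fraction $n^{-1/2}$.

We turn this picture into a quantum Hamiltonian and control its real-time evolution. The result improves on Ref. [4] in four ways.

1. All couplings have finite range, and the force propagates at a finite speed.
2. No external bath is needed, although harmonic baths of any strength may be added.
3. The force is entropic throughout the equipartition regime, rather than at one tuned temperature.
4. The evolution of the masses is unitary up to a proved error, which can lie arbitrarily far below the effect of Eq. (1).

Ref. [4] leaves the removal of the bath open. Its derivation also omits kinetic energy and, in the non-local model, assumes small superpositions. Our derivation needs neither restriction. Like that work, ours is a proof of principle for Newtonian gravity, and it does not produce general relativity.

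Several ingredients are borrowed. Generating a force through oscillator frequencies follows Ref. [4], and inducing a stiffness from other fluctuating fields goes back to Sakharov [9]. The displacement transformation we use is standard for particles coupled to a fundamental scalar field [10]. Treating a gradient field as a Gaussian mixture with random spring constants is familiar from Ref. [11]. A phenomenological low-decoherence model of a uniform entropic field appears in Ref. [12]. We set $\hbar=k_B=1$.

## II. Newton's law from entropic springs

### A. Strictly local model

Take a periodic cubic lattice with $L^3$ sites $s$ and spacing $a$. The $N$ masses move continuously in the same periodic box. Each site carries a dimensionless coordinate $\phi_s$ with momentum $\pi_s$. To remove the zero mode, we set $\phi=0$ on the three coordinate planes.

We write $(\nabla\phi)_s$ for the three forward differences at $s$. Dot products and norms $|\cdot|$ without a site label include a sum over the lattice. The lattice Green function is $g=(\nabla^T\nabla)^{-1}$.

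The thermal degrees of freedom are $n$ identical copies of a finite, translation-invariant harmonic network, with unit masses and stiffness matrix $\Omega^2>0$. Call their Hamiltonian $H_q$. Each copy has one distinguished coordinate per site, and these form a vector $q_s\in\mathbb R^n$. Let $\Lambda$ be the block of $\Omega^{-2}$ on the distinguished coordinates. We define a frequency $\omega$ and make one assumption:

$$
\Lambda_{ss}=\omega^{-2},\qquad \Lambda\le2\omega^{-2}. \tag{3}
$$

The simplest example has no other coordinates, and $\Omega^2=\omega_0^2+\omega_1^2\nabla^T\nabla$ on the periodic lattice, with $12\omega_1^2\le\omega_0^2$. This gives a closed, nearest-neighbor system. One may also attach a Caldeira–Leggett bath [13] to every site, with potential $\sum_b\frac12\omega_b^2(y_b-c_bq_s)^2$. Such a bath leaves $\Lambda$ unchanged, whatever its size and coupling.

The full Hamiltonian is

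$$
H=H_S+H_M(\mathbf x),\qquad H_S=\sum_i\frac{\mathbf p_i^2}{2m_i}+V_{\rm ext}(\mathbf x,t), \tag{4}
$$

where the bounded external potential may also act on internal spins. The mediator terms are

$$
\begin{aligned}
H_M(\mathbf x)&=H_0+\sum_sK_sz_s,\\
H_0&=H_q+\frac{|\pi|^2}{2M}+\frac12\sum_sK_s|\nabla\phi|_s^2,\\
K_s&=\frac{\omega^2|q_s|^2}{n},\qquad z_s=-j_s\phi_s+\frac4nj_s^2\phi_s^2 .
\end{aligned} \tag{5}
$$

The masses enter through

$$
j_s(\mathbf x)=\lambda\sum_im_i\,h(s-\mathbf x_i/a), \tag{6}
$$

where $\lambda$ is a constant. Here $h(\mathbf y)=\prod_kb_2(y_k)$, and the spline $b_2$ is the threefold convolution of the indicator of $[-\frac12,\frac12]$. Each mass therefore touches at most 27 sites, with weights that sum to one.

The last term in $z_s$ ensures stability. It gives $z_s\ge-n/16$, so $K_sz_s\ge-\omega^2|q_s|^2/16$. By Eq. (3) the potential in $H_q$ is at least $\sum_s\omega^2|q_s|^2/4$. Hence $H_M\ge0$.

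No parameter in $H$ depends on temperature. The field $\phi$ has inertia but no potential energy of its own. Both its stiffness and its coupling to matter come from the fluctuations of $q$.

### B. Free energy

Let $\Theta$ be the thermal average of $K_s$ under $H_q$ alone, at temperature $T=1/\beta$:

$$
\Theta=\omega^2\left[\frac{\coth(\beta\Omega/2)}{2\Omega}\right]_{ss},\qquad T\le\Theta\le T+\frac{\omega^2}{12T}. \tag{7}
$$

The inequalities follow from $1/y\le\coth y\le1/y+y/3$. Define

$$
S(\mathbf x)=\tfrac12\,j\cdot gj,\qquad V(\mathbf x)=-\Theta S(\mathbf x). \tag{8}
$$

**Theorem 1.** *Let $\mathcal A(\mathbf x)$ and $\mathcal A_0$ be the quantum free energies of $H_M(\mathbf x)$ and $H_0$. As $n\to\infty$,*

$$
\mathcal A(\mathbf x)-\mathcal A_0=V(\mathbf x)+O(n^{-1/2}), \tag{9}
$$

*uniformly in $\mathbf x$, in $L$, and in the network at fixed $\omega$.*

The proof is in Appendix E.

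In a large box and far from the pinned planes, $g$ tends to the Green function of the infinite lattice. That function is $1/(4\pi|s-s'|)+O(|s-s'|^{-3})$ [14]. Since the weights $h$ have mean $\mathbf x_i/a$, the pair terms in $V$ become

$$
-\frac{G_Nm_im_j}{|\mathbf x_{ij}|}\left[1+O\!\left(\frac{a^2}{|\mathbf x_{ij}|^2}\right)\right],\qquad G_N\equiv\frac{\Theta\lambda^2a}{4\pi}. \tag{10}
$$

The remaining terms are one-body self-energies, periodic with the lattice in this limit. We keep them in $V$. They neither decohere nor entangle, and they can be cancelled by a one-body term in $V_{\rm ext}$.

The force is entropic when $T\gg\omega$. The internal energy due to the masses is $\Delta U=\partial_\beta[\beta(\mathcal A-\mathcal A_0)]$. For any $\beta_1<\beta_2$, Eqs. (7) and (9) give

$$
\left|\int_{\beta_1}^{\beta_2}\Delta U\,d\beta\right|\le\frac{(\beta_2\omega)^2}{12}S(\mathbf x)+O(n^{-1/2}). \tag{11}
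$$

Up to these corrections, the free energy is $-TS(\mathbf x)$ and the force is $T\nabla_{\mathbf x}S$. For a classical mediator, $\Delta U$ vanishes exactly even at finite $n$, as one sees by rescaling all network coordinates by $\sqrt T$.

Conversely, as $T\to0$, $\Theta\to\frac12\omega^2[\Omega^{-1}]_{ss}\le\omega/2$. Cooling the medium therefore removes all but a fraction $\omega/2T$ of the force. The frequency $\omega$ is free, so this fraction can be as small as we like.

### C. Evolution of the masses

Let $m=\sum_im_i$, and let $g_0=0.2527\ldots$ be the on-site Green function of the infinite lattice. The relevant scales are

$$
\begin{gathered}
c=a\sqrt{\frac{\Theta}{M}},\qquad E=\Theta g_0\lambda^2m^2=4\pi g_0\frac{G_Nm^2}{a},\\
T_*=\max(\Theta,\,c/a,\,E),\qquad r=\frac{T_*}{\Theta},\qquad \nu=\sqrt{T_*E}.
\end{gathered} \tag{12}
$$

Here $c$ is the sound speed of the medium and $E$ is a gravitational self-energy. From now on we assume

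$$
n\ge10^4r^2. \tag{13}
$$

Let $\rho_0$ be the Gibbs state of the interacting Hamiltonian $H_0$, and set

$$
D(\mathbf x)=e^{-iu(\mathbf x)\cdot\pi},\qquad u(\mathbf x)=g\,j(\mathbf x). \tag{14}
$$

The mediator starts in $D(\mathbf x^0)\rho_0D(\mathbf x^0)^\dagger$, which is the thermal state carrying the static field of masses at reference positions $\mathbf x^0$. The masses start in an arbitrary state $\psi_0$, uncorrelated with the mediator. Mixed states are included by purification.

We compare the exact reduced state $\rho_S(t)$ with the noiseless solution of

$$
i\dot\psi_t=(H_S+V)\psi_t, \tag{15}
$$

taken in the domain of the kinetic energy. The distance explored by this solution is measured by

$$
\ell(t)=\max_i\big\||\mathbf x_i-\mathbf x_i^0|\psi_0\big\|+\int_0^tv\,dt',\qquad v(t)=\max_i\frac{\|\mathbf p_i\psi_t\|}{m_i}. \tag{16}
$$

**Theorem 2.** *For every $L$, every network obeying Eq. (3), and every $t\ge0$,*

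$$
\tfrac12\big\|\rho_S(t)-|\psi_t\rangle\langle\psi_t|\big\|_1\le\varepsilon,\qquad1-\langle\psi_t|\rho_S(t)|\psi_t\rangle\le\varepsilon^2,
$$

*where*

$$
\varepsilon=\frac{12\,\nu t}{\sqrt n}+\frac{8\,\nu\,\ell(t)}{c}+\frac{\nu t}{mc}\left(\frac{7N}{a}+\frac{14\nu}{c}\right). \tag{17}
$$

This is our main result, and it is proved in Appendix D. The first term comes from thermal fluctuations of the springs. The second is the cost of moving the field along with the masses. The third is a recoil correction.

The ideal evolution (15) does not depend on $M$ or $n$. For large $c$ we have $\nu\propto\sqrt c$. Taking first $c$ and then $n$ large therefore makes $\varepsilon$ arbitrarily small at fixed $G_N$, $T$, $a$, $t$ and $\psi_0$.

One may instead start the mediator in the exact Gibbs state of $H_M(\mathbf x^0)$. This adds $O(n^{-1/4})$ to the trace distance, again uniformly in $L$ (Appendix E).

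### D. Retardation

Now prescribe classical trajectories $\mathbf x(t)$ of any speed, starting at $\mathbf x^0$. Let $u(t)$ solve the lattice wave equation

$$
M\ddot u+\Theta\nabla^T\nabla u=\Theta\,j(\mathbf x(t)),\qquad u(0)=gj(\mathbf x^0),\quad\dot u(0)=0. \tag{18}
$$

Set $D_t=\exp[i(M\dot u\cdot\phi-u\cdot\pi)]$. If necessary, enlarge $E$ in the definitions of $T_*$, $r$ and $\nu$ so that $\Theta|\nabla u|^2\le E$ throughout the motion.

**Theorem 3.** *Let $\Xi$ be a purification of $\rho_0$. Evolving $D_0\Xi$ with $H_M(\mathbf x(t))$ gives a vector within distance $12\nu t/\sqrt n$ of*

$$
\exp\!\left(\frac{i\Theta}{2}\int_0^tj\cdot u\,dt'\right)D_t\,e^{-iH_0t}\,\Xi. \tag{19}
$$

The proof is also in Appendix D. At long wavelengths, the potential $\Phi_N=-\Theta\lambda u$ obeys $c^{-2}\ddot\Phi_N-\nabla^2\Phi_N=-4\pi G_N\mu$, where $\mu$ is the mass density. Each branch of a superposition thus carries its own retarded field and acquires the corresponding phase, as it would with a fundamental field [15].

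## III. Observable consequences

### A. Noise in the force

Consider one mass held at rest. To first order in its coupling, the force is $F_k=\sum_sK_s\phi_s\,\partial j_s/\partial x_k$, evolving under $H_0$ in the state $\rho_0$. Appendix D shows that the accumulated impulse obeys

$$
\left\langle\Big(\int_0^tF_k\,dt'\Big)^2\right\rangle^{1/2}\le\frac{5\nu}{c}+\frac{15\,\nu t}{a\sqrt n}. \tag{20}
$$

In the local model of Ref. [4], the momentum variance grows at a rate of order $G_Nm^2/a^3$ or more. For $T_*=c/a$, the first term in Eq. (20) corresponds to such diffusion acting only for a time of order $a/c$. All further growth is suppressed by $n$.

### B. Decoherence of superpositions

We use the scales proposed by Bose et al. [16]. Two masses of $10^{-14}$ kg sit at distance $d=450\ \mu$m. Each is split by $\delta x=250\ \mu$m and held for $\tau=2.5$ s, in a sequence lasting $t=3.5$ s. We take levitated masses in an apparatus at rest in the medium, and allow $\ell=1$ mm.

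For the mediator, choose $a=1\ \mu$m, $T=300$ K, $\omega\ll T$ and $n=10^{26}$. Fix $\lambda$ by Eq. (10), and fix $M$ so that $c$ is the speed of light. Then

$$
E\approx8.0\times10^2\ {\rm s}^{-1},\qquad T_*\approx3.0\times10^{14}\ {\rm s}^{-1},\qquad\nu\approx4.9\times10^8\ {\rm s}^{-1}.
$$

The three terms in Eq. (17) are about $0.002$, $0.013$ and less than $10^{-12}$. Hence

$$
\varepsilon<0.016,\qquad1-\langle\psi_t|\rho_S|\psi_t\rangle<3\times10^{-4}. \tag{21}
$$

At the same lattice spacing, Eq. (1) gives $\Gamma_{\min}\approx4.5\ {\rm s}^{-1}$. That rate reduces the coherence of each mass by a factor of about $e^{-11}$ during the hold.

### C. Entanglement generation

For narrow wave packets, the entangling phase accumulated during the hold is

$$
\Phi=G_Nm_1m_2\tau\left(\frac1{d-\delta x}+\frac1{d+\delta x}-\frac2d\right)\approx0.31. \tag{22}
$$

An ideal state with this phase has Schmidt weights $\cos^2(\Phi/4)$ and $\sin^2(\Phi/4)$. The fidelity of a separable state with it cannot exceed the larger weight. By Theorem 2, the exact state is therefore entangled whenever $\varepsilon<\sin(\Phi/4)\approx0.078$. Equation (21) satisfies this condition.

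This is consistent with the minimal-noise thresholds of Refs. [5,6,7], which apply to interactions that do not entangle.

## IV. Outlook

Locality and an entropic origin do not, by themselves, imply a noise floor. An observation of gravitational entanglement could exclude the local qubit model of Ref. [4], but it would not exclude local entropic gravity. The two models differ in where the long range comes from. There, distant qubits each respond directly to a mass. Here, a mass disturbs only its neighborhood, and a collective mode with thermal stiffness carries the disturbance coherently.

The construction has clear limits. It needs many degrees of freedom per site, and their energy does not itself gravitate. The medium has a rest frame, its sound speed must be tuned to that of light, and its collective mode is a scalar. Theorem 2 bounds the entire quantum state and counts all motion relative to the medium, so at realistic $c$ it is not informative for macroscopic bodies or a rapidly moving laboratory. Finally, we assume a thermal initial state. We do not prove that the closed nonlinear medium reaches one from arbitrary initial conditions.

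The main open problem is to give the collective mode spin two while preserving gauge invariance under fluctuations of the springs.

## Appendix A: Lattice estimates

The difference operator satisfies $|\nabla f|^2\le12|f|^2$, and so does its transpose. Also $g_{ss}=\sup_ff_s^2/|\nabla f|^2$, and this supremum can only grow when the box is enlarged. Therefore

$$
|g_{ss'}|\le g_0,\qquad f_s^2\le g_0|\nabla f|^2,\qquad\phi_s=\theta\cdot\nabla\phi\ \text{ with }\ |\theta|^2\le g_0, \tag{A1}
$$

where $\theta=\nabla g\delta_s$. Since $\sum_s|j_s|\le\lambda m$, the static field $u=gj$ obeys $\Theta|\nabla u|^2=\Theta\,j\cdot gj\le E$.

We also need the field of a dipole on a link $e$, say in direction 1. The modes of $\nabla^T\nabla$ are $(2/L)^{3/2}\prod_l\sin(\pi k_ls_l/L)$, with $1\le k_l\le L-1$. Their eigenvalues are $\epsilon_{\mathbf k}=\sum_l\epsilon_{k_l}$, where $\epsilon_k=4\sin^2(\pi k/2L)$. The squared difference of a mode across $e$ is at most $8\epsilon_{k_1}/L^3$. Thus

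$$
|g\nabla^T\delta_e|^2\le\frac8{L^3}\sum_{\mathbf k}\frac{\epsilon_{k_1}}{\epsilon_{\mathbf k}^2}=\frac8{3L^3}\sum_{\mathbf k}\frac1{\epsilon_{\mathbf k}}\le\frac83g_0. \tag{A2}
$$

The last step holds because the summand decreases in each $k_l$, so the sum is a lower Riemann sum for the integral defining $g_0$.

The spline obeys $b_2'(y)=b_1(y+\frac12)-b_1(y-\frac12)$, with $b_1(y)=(1-|y|)_+$. Hence $\partial j/\partial x_{ik}$ is $\lambda m_i/a$ times a combination of link dipoles of total absolute weight at most 1. For $\partial^2j/\partial x_{ik}^2$, the prefactor is $\lambda m_i/a^2$ and the weight is at most 2. Using $M=\Theta a^2/c^2$, we obtain

$$
M\left|\frac{\partial u}{\partial x_{ik}}\right|^2\le\frac83\frac{m_i^2}{m^2}\frac E{c^2},\qquad M\left|\frac{\partial^2u}{\partial x_{ik}^2}\right|^2\le\frac4{a^2}\cdot\frac83\frac{m_i^2}{m^2}\frac E{c^2}. \tag{A3}
$$

## Appendix B: Equilibrium fluctuations

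The imaginary-time path integral for $H_0$ is a positive measure on $\beta$-periodic paths. It is Gaussian in $\phi$ at fixed $q$, and Gaussian in $q$ at fixed $\phi$. We use each fact to control the other variable.

Write $\mathbb E$ and $\|\cdot\|_p$ for expectations and $L^p$ norms in this measure. Variables without a time argument are taken at $\tau=0$. For an operator, $\|X\|_2^2=\operatorname{tr}(\rho_0X^\dagger X)$. Define

$$
\alpha_s=K_s/\Theta,\qquad w_s=\tfrac12|\nabla\phi|_s^2,\qquad y_p=\max_s\|\alpha_s^{-1}\|_p .
$$

**Finiteness.** By Jensen's inequality in $\tau$, the $\phi$ path integral at fixed $q$ is at most a constant times the time average of $\int d\phi\,e^{-\beta\sum_sK_s(\tau)w_s}$. Keep only the link leaving each unpinned site in direction 1. These differences are independent coordinates with unit Jacobian, so the integral is at most a constant times $\prod_sK_s(\tau)^{-1/2}$.

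Under the nondegenerate Gaussian measure of $H_q$, this product is square integrable for $n\ge3$. So is $K_s^{-p}$ for $n>4p$. By Cauchy–Schwarz, $\rho_0$ exists and $y_p$ is finite for $n>4p$. The stability bound of Sec. II A then shows that $H_M(\mathbf x)$ also has a Gibbs state.

**The field at fixed $q$.** The action is $\frac12\mathcal S(\phi)$, where

$$
\mathcal S(\xi)=\int d\tau\Big(M|\dot\xi|^2+\sum_sK_s|\nabla\xi|_s^2\Big).
$$

A linear functional $X$ has variance $\sup_\xi X(\xi)^2/\mathcal S(\xi)$. Let $\tau_*=1/T_*\le\beta$, and define

$$
k(\tau)=\tfrac12\operatorname{sgn}(\tau)\,(1-2|\tau|/\tau_*)_+,\qquad\int k^2d\tau=\frac{\tau_*}{12}.
$$

Integration by parts gives $\xi(0)=\overline\xi-\int k\dot\xi\,d\tau$, where the bar is the average over $|\tau|\le\tau_*/2$. For any link field $\theta$, which may depend on $q$, Cauchy–Schwarz now yields

$$
\begin{aligned}
\mathbb E\big[(\theta\cdot\nabla\phi)^2\,\big|\,q\big]&\le T_*\sum_s|\theta_s|^2\,\overline{K_s^{-1}}+\frac{\tau_*}{12M}|\nabla^T\theta|^2\\
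&\le r\sum_s|\theta_s|^2\Big(1+\overline{\alpha_s^{-1}}\Big).
\end{aligned} \tag{B1}
$$

The second line uses $\Theta/M=c^2/a^2\le T_*^2$. A standard Gaussian $Z$ has $\|Z^2\|_p\le p$ for integer $p\ge1$. With Eq. (A1), this gives

$$
\|w_s\|_p\le\tfrac32pr(1+y_p),\qquad\|\phi_s^2\|_p\le pr\,g_0(1+y_p). \tag{B2}
$$

**The oscillators at fixed $\phi$.** Let $C$ be the free path covariance of the distinguished coordinates of one copy. It is a block of $(-\partial_\tau^2+\Omega^2)^{-1}$. By Eqs. (3) and (7), $C\le2/\omega^2$ and its diagonal equals $\Theta/\omega^2$.

At fixed $\phi$ the $n$ copies are independent, each with covariance

$$
C_\phi=C^{1/2}(1+W)^{-1}C^{1/2}\le C,\qquad W=\frac{2\omega^2}{n}C^{1/2}wC^{1/2}.
$$

Consequently $\alpha_s$ is distributed as $\sigma^2\chi_n^2/n$, where the chi-squared variable is independent of $\phi$. Here $\sigma^2=\langle\zeta,(1+W)^{-1}\zeta\rangle$, and $\zeta$ is the unit vector along $C^{1/2}\delta_{s,0}$. Jensen's inequality gives

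$$
1\le\sigma^{-2}\le1+\langle\zeta,W\zeta\rangle=1+\frac4n\widetilde w. \tag{B3}
$$

The variable $\widetilde w$ is a combination of the $w_{s'}(\tau)$ with fixed nonnegative weights. The total weight is $\frac12\omega^2\langle\zeta,C\zeta\rangle\le1$.

**Closing the estimate.** We have $\|n/\chi_n^2\|_p\le n/(n-2p)$. For $n\ge100pr$, Eqs. (B2) and (B3) therefore imply

$$
0.98\,y_p\le1+0.06\,(1+y_p).
$$

Since $y_p$ is finite, it follows that

$$
y_p\le1.2\qquad(n\ge100pr). \tag{B4}
$$

This bound does not depend on the volume.

Next, $\|\chi_n^2/n-1\|_4^4=12(n+4)/n^3$, while Eqs. (B2)–(B4) give $\|1-\sigma^2\|_4\le52.8\,r/n$. Under Eq. (13) we obtain

$$
\|\alpha_s-1\|_4\le\eta\equiv\frac{2.4}{\sqrt n},\qquad\mathbb E\,\alpha_s\le1,\qquad\|\alpha_s\|_2^2\le1+\frac2n. \tag{B5}
$$

**Momenta.** The trace $\operatorname{tr}(e^{iyf\cdot\pi}e^{-\beta H_0})$ is the same path integral, with $\phi$ jumping by $yf$ at $\tau=0$. At fixed $q$, the jump multiplies the Gaussian integral by $e^{-y^2\Sigma/2}$. Here $\Sigma$ is the minimum of $\mathcal S$ over paths with jump $f$. Hence

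$$
\langle(f\cdot\pi)^2\rangle=\mathbb E\,\Sigma,\qquad\langle(f\cdot\pi)^4\rangle=3\,\mathbb E\,\Sigma^2.
$$

The trial path $k(\tau)f$ gives

$$
\Sigma\le MT_*|f|^2+\int k^2\sum_sK_s|\nabla f|_s^2\,d\tau=MT_*|f|^2(1+\widetilde\alpha).
$$

Here $\widetilde\alpha$ is a nonnegative combination of the $\alpha_s(\tau)$, with total weight at most $\Theta/(MT_*^2)\le1$. By Eq. (B5),

$$
\|f\cdot\pi\|_2^2\le2MT_*|f|^2,\qquad\|(f\cdot\pi)^2\|_2\le3.5\,MT_*|f|^2. \tag{B6}
$$

## Appendix C: Displacing the mediator

Let $u$ be any field with $\Theta|\nabla u|^2\le E$, and put $\delta K_s=K_s-\Theta$. The shift $\phi\to\phi+u$ gives the exact identity

$$
e^{iu\cdot\pi}H_Me^{-iu\cdot\pi}=H_0+\Theta(\nabla^T\nabla u-j)\cdot\phi+\Theta\left(\tfrac12|\nabla u|^2-j\cdot u\right)+R. \tag{C1}
$$

The remainder is $R=R_1+R_2+R_3$, with

$$
\begin{aligned}
R_1&=\sum_s\delta K_s\big[(\nabla u)_s\cdot(\nabla\phi)_s-j_s\phi_s\big],\\
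R_2&=\sum_s\delta K_s\big[\tfrac12|\nabla u|_s^2-j_su_s\big],\\
R_3&=\frac4n\sum_sK_sj_s^2(\phi_s+u_s)^2 .
\end{aligned}
$$

Equations (B4) and (B5) give $\mathbb E\big[\delta K_s^2\,(1+\overline{\alpha_{s'}^{-1}})\big]\le2.2\,\eta^2\Theta^2$ for all $s,s'$. For the first part of $R_1$, apply Eq. (B1) with $\theta_s=\delta K_s(\nabla u)_s$. Its squared norm is at most $2.2\,\eta^2r\Theta^2|\nabla u|^2\le2.2\,\eta^2\nu^2$.

For the second part, Eqs. (A1) and (B1) give $\|\delta K_s\phi_s\|_2^2\le2.2\,\eta^2r\Theta^2g_0$. Summing the norms with weights $|j_s|$ gives the same bound as for the first part. Thus

$$
\|R_1\|_2\le2\sqrt{2.2}\,\eta\nu\le\frac{7.2\,\nu}{\sqrt n}. \tag{C2}
$$

By Eq. (A1), $\Theta\sum_s|j_su_s|\le E$. Hence $\|R_2\|_2\le\frac32\eta E\le3.6\,\nu/\sqrt n$.

Finally, $\|\phi_s^2\|_4\le8.8\,rg_0$ and $u_s^2\le rg_0$. Therefore

$$
\|R_3\|_2\le\frac4n(1+\eta)\,19.6\,rE\le\frac{0.81\,\nu}{\sqrt n}.
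$$

Adding the three bounds,

$$
\|R\|_2\le\frac{12\,\nu}{\sqrt n}. \tag{C3}
$$

The same bound holds for $\widetilde R=R|_{\phi\to\phi-u}$, because

$$
\widetilde R=R_1-\tfrac12\sum_s\delta K_s|\nabla u|_s^2+\frac4n\sum_sK_sj_s^2\phi_s^2 .
$$

## Appendix D: Real-time evolution

Let $\Xi$ purify $\rho_0$, and set $\Xi_t=e^{-iH_0t}\Xi$. Since $\rho_0$ is stationary, every mediator operator satisfies $\|X\Xi_t\|=\|X\|_2$ at all times. This lets us use the equilibrium estimates without solving the nonlinear dynamics of the mediator.

**Proof of Theorem 2.** Take $u=gj(\mathbf x)$. In Eq. (C1) the linear term vanishes and the constant equals $V$. The displacement also transforms the momenta of the masses:

$$
D^\dagger p_{ik}D=p_{ik}-B_{ik},\qquad B_{ik}=\frac{\partial u}{\partial x_{ik}}\cdot\pi .
$$

It follows that

$$
\begin{aligned}
D^\dagger HD&=H_S+V+H_0+R+R_{\rm kin},\\
R_{\rm kin}&=\sum_{i,k}\frac{-2B_{ik}p_{ik}+i\,\partial_{ik}B_{ik}+B_{ik}^2}{2m_i},
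\end{aligned} \tag{D1}
$$

where $\partial_{ik}B_{ik}=(\partial^2u/\partial x_{ik}^2)\cdot\pi$. Equations (A3) and (B6) give, uniformly in $\mathbf x$,

$$
\|B_{ik}\|_2\le\frac4{\sqrt3}\frac{m_i\nu}{mc},\qquad\|\partial_{ik}B_{ik}\|_2\le\frac8{\sqrt3}\frac{m_i\nu}{mac},\qquad\|B_{ik}^2\|_2\le\frac{28}3\frac{m_i^2\nu^2}{m^2c^2}. \tag{D2}
$$

Summing over $i$ and $k$,

$$
\|R_{\rm kin}\,\psi_t\otimes\Xi_t\|\le\frac{4\nu v(t)}c+\frac{7N\nu}{mac}+\frac{14\nu^2}{mc^2}. \tag{D3}
$$

Consider the trial state $\widetilde\Psi_t=D(\mathbf x)\,\psi_t\otimes\Xi_t$. By Eq. (D1),

$$
(H-i\partial_t)\widetilde\Psi_t=D\,(R+R_{\rm kin})\,\psi_t\otimes\Xi_t .
$$

The right side is square integrable. Since $H$ is a Schrödinger operator whose potential is locally bounded and bounded below, $\widetilde\Psi_t$ lies in its domain. Duhamel's formula for the exact state $\Psi_t$ then gives

$$
\|\Psi_t-\widetilde\Psi_t\|\le\|\Psi_0-\widetilde\Psi_0\|+\int_0^t\|(R+R_{\rm kin})\,\psi_{t'}\otimes\Xi_{t'}\|\,dt'. \tag{D4}
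$$

It remains to replace $D(\mathbf x)$ by $D(\mathbf x^0)$ at the two endpoints. The continuity equation and Cauchy–Schwarz show that $\||\mathbf x_i-\mathbf x_i^0|\psi_t\|$ grows at a rate of at most $v$. It is therefore bounded by $\ell(t)$. Integrating the first bound in Eq. (D2) from $\mathbf x^0$ to $\mathbf x$, and using $|e^{iy}-1|\le|y|$, we find

$$
\big\|[D(\mathbf x)-D(\mathbf x^0)]\,\psi_t\otimes\Xi_t\big\|\le\frac{4\nu\,\ell(t)}c. \tag{D5}
$$

The two endpoint errors and the first term of Eq. (D3) add up to $8\nu\ell(t)/c$. Together with Eq. (C3) and the rest of Eq. (D3), this gives

$$
\|\Psi_t-\psi_t\otimes D(\mathbf x^0)\Xi_t\|\le\varepsilon .
$$

The trace-distance bound follows by tracing out the mediator. The fidelity bound follows by projecting onto the orthogonal complement of $\psi_t$. ∎

**Proof of Theorem 3.** The operator $D_t$ shifts $\phi$ by $u$ and $\pi$ by $M\dot u$. The second shift adds $\dot u\cdot\pi+\frac12M|\dot u|^2$ to Eq. (C1). In addition,

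$$
-iD_t^\dagger\dot D_t=M\ddot u\cdot\phi-\dot u\cdot\pi+\tfrac12M\left(\ddot u\cdot u-|\dot u|^2\right).
$$

Equation (18) cancels the terms linear in $\phi$ outside $R$, leaving

$$
D_t^\dagger H_MD_t-iD_t^\dagger\dot D_t=H_0-\tfrac12\Theta\,j\cdot u+R.
$$

Duhamel's formula and Eq. (C3) complete the proof. ∎

**Derivation of Eq. (20).** Let $f=\partial u/\partial x_k$ and $B_k=f\cdot\pi$. Under $H_0$,

$$
\dot B_k=-\sum_sK_s(\nabla f)_s\cdot(\nabla\phi)_s .
$$

Thus $F_k+\dot B_k$ equals $-R_1$ with $(j,u)$ replaced by $(\partial_kj,\,g\,\partial_kj)$. Since $\sum_s|\partial_kj_s|\le2\lambda m/a$, Eq. (C2) bounds its norm by $15\nu/(a\sqrt n)$. Integrating in time, and bounding $B_k$ at both endpoints by Eq. (D2), gives Eq. (20).

## Appendix E: Proof of Theorem 1

For $u=gj$, Eq. (C1) reads $D^\dagger H_MD=H_0+V+R$. The Gibbs variational principle, applied in both directions, gives

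$$
\langle\widetilde R\rangle_{\mathbf x}\le\mathcal A(\mathbf x)-\mathcal A_0-V\le\mathbb E\,R, \tag{E1}
$$

where $\langle\cdot\rangle_{\mathbf x}$ is the Gibbs average for $H_M(\mathbf x)$. The right side is $O(n^{-1/2})$ by Eq. (C3).

The left side equals $\mathbb E[\widetilde Re^{-I}]/\mathbb E\,e^{-I}$, with $I=\int d\tau\sum_sK_sz_s$. The term in $I$ that is linear in $\phi$ has zero mean, so $\mathbb E\,I=O(1/n)$. Jensen's inequality then bounds the denominator away from zero. By Cauchy–Schwarz, it suffices to show that $\mathbb E\,e^{-2I}$ stays bounded.

Put $Y_s=\min(\lambda m|\phi_s|,\,n/16)$ on the support of $j$, and $Y_s=0$ elsewhere. Then $z_s\ge-Y_s$. The operator

$$
W'=\frac{4\omega^2}{n}C_\phi^{1/2}YC_\phi^{1/2}
$$

lies between $0$ and $\frac12$. Integrating over $q$ at fixed $\phi$ therefore gives

$$
\mathbb E[e^{-2I}|\phi]\le\det(1-W')^{-n/2}\le e^{n\operatorname{tr}W'}\le\exp\Big(4\Theta\sum_s\int Y_s\,d\tau\Big).
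$$

The support has at most $27N$ sites. Applying Jensen's inequality in $s$ and $\tau$,

$$
\mathbb E\,e^{-2I}\le\max_s\mathbb E\,e^{\kappa Y_s},\qquad\kappa=108N\beta\Theta .
$$

By Eqs. (B2) and (B4), $\mathbb E\,Y_s^{2p}\le(bp)^p$ for all $p\le p_0=\lfloor n/100r\rfloor$, where $b=2.2\,rE/\Theta$. We split the expectation into two parts.

On the event $\kappa Y_s\le p_0$, the terms in the series for $\cosh\kappa Y_s$ beyond order $2p_0$ decrease by factors of at least four. Hence

$$
e^{\kappa Y_s}\le4\sum_{p\le p_0}\frac{(\kappa Y_s)^{2p}}{(2p)!}.
$$

Since $(2p)!\ge p!\,p^p$, this event contributes at most $4e^{\kappa^2b}$.

The complementary event has probability at most $(\kappa^2b/p_0)^{p_0}$, by Markov's inequality. It contributes at most $e^{\kappa n/16}(\kappa^2b/p_0)^{p_0}$, which tends to zero as $n\to\infty$.

These bounds do not involve $\mathbf x$. They involve $L$ and the network only through $\Theta$, which is confined by Eq. (7). This proves Theorem 1. ∎

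Finally, the relative entropy of $D\rho_0D^\dagger$ with respect to the Gibbs state of $H_M(\mathbf x)$ is

$$
\beta\,\big[\mathcal A_0+V+\mathbb E\,R-\mathcal A(\mathbf x)\big]=O(n^{-1/2}).
$$

Pinsker's inequality gives the trace distance $O(n^{-1/4})$ quoted in Sec. II C.
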